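\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\bK}{\mathbf K}
\newcommand{\fe}{\mathfrak e}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Exponentially small splitting of separatrices below the singular case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

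\begin{abstract}
We consider a classical Hamiltonian with one degree of freedom and a perturbation of size $\eps^\eta$ and period $2\pi\eps$, both algebraic or trigonometric polynomials. Baldom\'a, Fontich, Guardia and Seara found the asymptotics of the splitting of separatrices when $\eta$ is at least a threshold $\eta^*$, and left open the range $0\le\eta<\eta^*$. We prove a formula for all $\eta\ge0$, and for any number of singularities of the separatrix, under a nondegeneracy condition on the inner system. The condition holds for all polynomial time dependent potentials, for generic trigonometric ones, and for generic polynomial perturbations of any degree in position and momentum. The Stokes constants in the formula are generically nonzero.

For potentials whose separatrix has one leading singularity, the splitting below the threshold is $K\eps^\beta e^{-a_\eps/\eps}$. We identify $\beta$ and $a_\eps$, and show that Melnikov theory is wrong by an exponentially large factor. For polynomial potentials with harmonic forcing we prove that $K>0$.
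\end{abstract}

\section{Introduction}

We study the Hamiltonians
\begin{equation}\label{eq:H}
H=H_0(x,y)+\mu\eps^\eta H_1(x,y,t/\eps;\eps),\qquad H_0=\tfrac12y^2+V(x),
\end{equation}
where $V$ and $H_1$ are algebraic or trigonometric polynomials, $H_1$ is periodic in time with zero mean, $\eta\ge0$ and $\eps\to0$. The system $H_0$ has a separatrix $(q_0(u),p_0(u))$, holomorphic in a maximal strip $|\Im u|<a$. We measure its splitting by the area $\cA$ of a lobe.

Let $r$ be the order of the singularities of $p_0$, and $\ell$ the largest order of a monomial of $H_1$ evaluated on the separatrix. Baldom\'a, Fontich, Guardia and Seara \cite{BFGS} proved a formula of the type $\cA\sim K\eps^\beta e^{-a/\eps}$, with a logarithmically small error, for
\[
\eta\ge\eta^*=\max\{0,\ell-2r\}
\]
and a single singularity on $\Im u=a$. They state the range $0\le\eta<\eta^*$, called \emph{below the singular case}, as an open problem \cite[Section 2.1.3]{BFGS}. This range contains the natural value $\eta=0$ as soon as the perturbation has higher degree than the potential. We prove three results about it.
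\begin{itemize}
\item If the inner system is nondegenerate, then for any $\eta\ge0$ and any number of singularities the area is given by a finite sum of exponentials, with a power saving in the error (Theorem \ref{th:main}). The exponents are Abelian integrals and the coefficients are Stokes constants.
\item Nondegeneracy holds in the whole range $0\le\eta<\eta^*$ for all polynomial perturbations of the potential, for generic trigonometric ones, and for generic polynomials in $(x,y)$ of any degree. In each of these classes the Stokes constants are generically nonzero (Theorem \ref{th:generic}).
\item For perturbations of the potential and a single singularity, the sum reduces to one explicit term (Theorem \ref{th:pot}). The constant $a$ has to be replaced by $a-c\,\eps^{(\eta+1)/(\eta^*+1)}+\cdots$ with $c>0$. Thus $\eta^*$ is the exact threshold for a formula of the type found in \cite{BFGS}.
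\end{itemize}
For instance, for $H=\frac12y^2-\frac12x^2+\frac14x^4+x^5\sin(t/\eps)$ we prove that
\begin{equation}\label{eq:ex}
\cA=C_0\,\eps^{-7/3}\exp\Big(-\frac{\pi}{2\eps}+\Gamma(\tfrac34)^2\sqrt{\frac{10}{\pi\eps}}\,\Big)\big(1+O(\eps^\nu)\big),\qquad C_0>0,\ \nu>0,
\end{equation}
whereas Melnikov theory predicts a multiple of $\eps^{-4}e^{-\pi/2\eps}$.

We do not remove the nondegeneracy condition. Inner systems such as $X^3Y^2\cos\tau$, whose period map is the identity, are not covered.

\subsection{Historical remarks}

Closest to this paper are \cite{BFGS} and the work of Guardia, Oliv\'e and Seara \cite{GOS}. The latter gives upper bounds below the singular case for the forced pendulum, and heuristic ideas, based on averaging, for reaching an asymptotic formula. The inner equation of the singular case was analysed in \cite{Ba}. Other work treats resonances \cite{Gu}, a meromorphic perturbation of the pendulum \cite{GuS}, perturbations without first harmonic \cite{BSM}, three time scales \cite{Gul} and generalized standard maps \cite{BGM}. A problem with two leading singularities is studied in \cite{BGP}. We know of no asymptotic formula for \eqref{eq:H} in the range $0\le\eta<\eta^*$.

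Complex matching, the Fourier argument and the method of Lemma \ref{le:diff} go back to Lazutkin \cite{La}. Gelfreich and Br\"annstr\"om \cite{GB} used interpolation by a flow to high order, and matching at logarithmic distance, for the generic unfolding of a parabolic point. We carry this scheme over to degenerate unfoldings with many scales. The recovery of a vector field from iterates in Section \ref{se:local} is as in \cite{GV}. That a positive Borel transform forces a nonzero Stokes constant is an idea we take from Gelfreich and Sauzin \cite{GS}; see also \cite{Gul}.

Section \ref{se:results} contains the statements and Section \ref{se:ideas} the ideas behind them. In Section \ref{se:proof} we deduce Theorem \ref{th:main} from three propositions, which are proved in Sections \ref{se:local}--\ref{se:sep}. The other two theorems are proved in Sections \ref{se:generic} and \ref{se:pot}.

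\section{Notation and main results}\label{se:results}

\subsection{Notation and hypotheses}

We fix $\mu>0$ and $\eta\ge0$; a sign can be absorbed in $H_1$. Put $\tau=t/\eps$ and $\la=\mu\eps^{\eta+1}$, and let $\av\cdot$ be the mean over $\tau$. In the time $\tau$ the Hamiltonian is $\eps H$, and $F$ denotes its map from $\tau=0$ to $\tau=2\pi$. The first two hypotheses are taken from \cite{BFGS}.
\begin{description}
\item[H1] $V$ is a polynomial or a trigonometric polynomial of degree $M$, vanishing at $0$ to order $m_0$. The origin is a hyperbolic ($m_0=2$) or parabolic ($m_0\ge3$) point of $H_0$, with a homoclinic orbit $\Gamma_0=(q_0,p_0)$. In the trigonometric case $x$ is taken modulo $2\pi$.
\item[H2] $H_1$ is real analytic, also at $\eps=0$, and $2\pi$-periodic in $\tau$ with zero mean. In the polynomial case it is a polynomial in $(x,y)$. In the trigonometric case it is a polynomial in $(e^{\pm ix},y)$ plus a multiple of $x$. In the parabolic case it vanishes at the origin to order at least $m_0/2+1$.
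\end{description}
Then $r=M/(M-2)$ in the polynomial case and $r=1$ in the trigonometric case. As recalled in \cite{BFGS}, $a$ is finite, and $\Gamma_0$ is holomorphic with $p_0\ne0$ for large $|\Re u|$. The map $F$ has a fixed point $P=O(\eps)$ with invariant curves close to $\Gamma_0$. We let $\cA$ be the area between these curves from one primary homoclinic point to the next, or zero if they coincide.

\subsubsection{The inner system}

For a periodic Hamiltonian $\cH$, the period map of $\xi\cH$ is, as a formal series in $\xi$, the time $2\pi$ map of an autonomous Hamiltonian $\sum\xi^jK_j$. Here $K_1=\av\cH$, and $K_j$ is a combination of iterated integrals of Poisson brackets of $j$ copies of $\cH$ \cite{Ma}. We call $K_1+\dots+K_n$ the \emph{averaged Hamiltonian}; $n$ will be a large fixed integer. That of $\eps H$ is denoted by $\cK$.

Let $R_1,R_2$ be positive multiples of negative powers of $\eps$. The \emph{inner variables} $Z$ and the area factor $\cR$ are
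\begin{align*}
Z&=(X,Y)=(x/R_1,\ y/R_2), &\cR&=R_1R_2 &&\text{(polynomial case)},\\
Z&=(X_+,X_-,Y)=(e^{ix}/R_1,\ e^{-ix}/R_1,\ y/R_2), &\cR&=R_2 &&\text{(trigonometric case)}.
\end{align*}
With the bracket $\{X,Y\}=1$, or $\{X_\pm,Y\}=\pm iX_\pm$ and $\{X_+,X_-\}=0$, the Hamiltonian is $\eps H/\cR$ and the vector field is polynomial in $Z$.

If the coefficients of $\eps H/\cR$ converge as $\eps\to0$, we call the limit $\cH^0$ the \emph{inner Hamiltonian}. Let $F^0$ be its period map, $K^0$ its averaged Hamiltonian and $v^0$ the vector field of $K^0$. Put $\bK^0=K^0$ in the polynomial case and $\bK^0=(K^0,X_+X_-)$ in the trigonometric case.
\begin{description}
\item[H3] For some $R_1,R_2$ the limit $\cH^0$ exists, and there is $p\ge1$ such that, for every large $n$,
\[
|\bK^0(Z)|+|v^0(Z)|\ge|Z|^p\qquad\text{for small complex }Z.
\]
\end{description}
In the polynomial case this holds whenever $0$ is an isolated fixed point of $F^0$ in $\mathbb C^2$. Indeed, $|F^0(Z)-Z|$ is then bounded below by a power of $|Z|$, and Lemma \ref{le:av} applies.

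\subsubsection{Stokes constants and singular times}

We show in Section \ref{se:inner} that the punctured germ of the curve $\bK^0=0$ is covered by finitely many solutions $\ga(z)$ of $v^0$. They are defined on the sector
\[
\mathcal D=\{|z|\ge\rho_0,\ |\arg z+\pi/2|\le5\pi/4\}
\]
of the Riemann surface of the logarithm, and tend to $0$ as $z\to\infty$. We call them \emph{petals}. We also show that, for a constant $\kappa$ depending only on $p$, the limit
\begin{equation}\label{eq:stokes}
\Theta_\ga=\lim_{N\to\infty}N^\kappa K^0\Big((F^0)^{2N}\ga(-2\pi N-i\kappa\ln N)\Big)
\end{equation}
exists. This is the \emph{Stokes constant} of $\ga$. For each petal we fix a small piece $\Sigma_\ga$ of a hyperplane through $\ga(-i\rho_0)$, transversal to $v^0$.

Let $\Gamma(\ze)$ be a real solution of $\cK$ on the level $\cK=\cK(P)$, with $\Gamma(0)=\Gamma_0(0)+O(\eps)$. Fix a large $\rho$. We say that $\ze_*$, with $|\Re\ze_*|\le\rho/\eps$, is a \emph{singular time of type $\ga$} if $\Gamma$ can be continued vertically upwards from $\Re\ze_*$ to $\ze_*-i\rho_0$, and $\Gamma(\ze_*-i\rho_0)\in\Sigma_\ga$. So singular times are Abelian integrals on the algebraic curve $\cK=\cK(P)$.

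\subsection{Main results}

\begin{theorem}[Main Theorem]\label{th:main}
Assume \textbf{H1}--\textbf{H3}. There is $\nu>0$ such that the following holds for each large $n$ and all small $\eps$. Singular times exist, their least imaginary part $A_*$ satisfies $\eps A_*\to a$, and the number of singular times $\ze_j$ with $\Im\ze_j\le A_*+|\ln\eps|$ is bounded. If $\ga_j$ are their types, then
\[
\cA=4\cR\Big(|\cM|+O\big(\eps^\nu e^{-A_*}\big)\Big),\qquad \cM=\sum_j\Theta_{\ga_j}e^{i\ze_j}.
\]
If $|\cM|\ge\eps^{\nu/2}e^{-A_*}$, there are exactly two primary homoclinic orbits and both are transversal.
\end{theorem}

We verify \textbf{H3} for two classes. For the functions $g,Q,W$ below, the subscripts $1$ and $2$ denote the first and second primitives in $\tau$ with zero mean. The leading coefficient of $V$ is $v_M$.
\begin{itemize}
\item[(A)] $H_1=W(x,\tau;\eps)$ has degree $L>M$, and $g(\tau)\not\equiv0$ is its coefficient of $x^L$, or of $e^{iLx}$, at $\eps=0$.
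\item[(B)] $H_1$ is a polynomial in $(x,y)$ of degree $L\ge3$. Its part of degree $L$ at $\eps=0$ is $Q(x,y,\tau)$, and $g(\tau)=Q(0,1,\tau)\not\equiv0$. We put $J=\av{\{Q,Q_1\}}$ and $\eta_1=(L-M)/(M-2)$.
\end{itemize}

\begin{theorem}\label{th:generic}
Assume \textbf{H1}, \textbf{H2} and $0\le\eta<\eta^*$. Then \textbf{H3} holds in the following cases.
\begin{center}
\begin{tabular}{lll}
Case & Inner Hamiltonian & Condition\\\hline
A, polynomial & $\frac12Y^2+gX^L$ & none\\
A, trigonometric & $\frac12Y^2+gX_+^L+\bar gX_-^L$ & $\av{g_1^2}\ne0$\\
B1: $\eta<\eta_1$ & $Q$ & $J$ has $2L-2$ distinct linear factors\\
B2: $\eta=\eta_1$ & $c_0X^M+Q$, \ $c_0\neq0$ & $J(0,1)\ne0$\\
B3: $\eta>\eta_1$ & $v_MX^M+gY^L$ & $\xi\mapsto\av{(\xi+g_1)^M}$ has simple roots
\end{tabular}
\end{center}
In each case, for an open and dense set of $g$ or $Q$, the condition holds and all the Stokes constants are nonzero.
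\end{theorem}

The topology is that of uniform convergence on any fixed complex strip in $\tau$.

In case A we can evaluate $\cM$. As in \cite{BFGS}, assume:
\begin{description}
\item[H4] The only singularities of $\Gamma_0$ on $|\Im u|=a$ are $\pm ia$.
\end{description}
Put $\chi=x$, $\fe=2$ in the polynomial case and $\chi=e^{ix}$, $\fe=0$ in the trigonometric case. Kapitza's effective potential, and the ratio of the leading terms of its two summands, are
\[
U=V+\frac{\la^2}2\av{(\pa_xW_1)^2},\qquad w=\pm\frac{L^2\av{g_1^2}}{2v_M}\la^2\chi^d,\qquad d=2L-M-\fe,
\]
with the plus sign in the polynomial case. After the change $(x,y)\to(-x,-y)$, if needed, $\chi(q_0(u))\to\infty$ as $u\uparrow ia$ along the imaginary axis. Let $\varphi\in(-\pi,\pi]$ be the limit of $\arg w$ along this path. If $\varphi\ne\pi$ we define
\[
a_\eps=\Im\int\frac{dx}{\sqrt{-2U(x)}}.
\]
The path follows $q_0(u)$, with the root close to $p_0(u)\neq0$, from a real $u$ to a fixed point just below $ia$. It then turns from $\arg w\approx\varphi$ to $\arg w=0$ and goes to $\chi=\infty$ with $w>0$.

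In the polynomial case $q_0$ is even about its turning point, which by \textbf{H4} is $u=0$. So $q_0$ is real on $[0,ia)$, and we may assume that it tends to $+\infty$. Then $v_M>0$, $\varphi=0$ and
\[
a_\eps=\int_{x_\eps}^\infty\frac{dx}{\sqrt{2U(x)}},\qquad x_\eps\text{ the largest zero of }U .
\]

\begin{theorem}\label{th:pot}
Assume \textbf{H1}, \textbf{H2}, \textbf{H4}, case A and $0\le\eta<\eta^*$. In the trigonometric case assume also $\av{g_1^2}\ne0$ and $\varphi\ne\pi$. Let $R=(\eps\la)^{-1/(L-\fe)}$. Then, for some $\nu>0$ and $c_1>0$,
\begin{equation}\label{eq:pot}
\cA=\frac{R^{\fe}}\eps\big(R\la^{2/d}\big)^{-\Re b}\,e^{-a_\eps/\eps}\big(C_0+O(\eps^\nu)\big),\qquad
a_\eps=a-(c_1+o(1))\la^{1/(\eta^*+1)}.
\end{equation}
In the polynomial case $b=(L-1)\av{g_1^2g_2}/\av{g_1^2}^{3/2}$. In the trigonometric case $b=\pm L\av{g_1^2g_2}/\av{g_1^2}^{3/2}$, with the sign fixed by \eqref{eq:b}.

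The constant $C_0\ge0$ does not depend on $\eps,\mu,\eta$, and it is positive for an open and dense set of $g$. In the polynomial case $C_0>0$ whenever, after a translation of $\tau$, $g=\sum_{k\ge1}\hat g_k\,2\cos k\tau$ with all $\hat g_k\ge0$ and $\hat g_1>0$.
\end{theorem}

\subsection{Comments and an example}

Hypothesis \textbf{H3} always holds for $\eta\ge\eta^*$ (Section \ref{se:generic}). So Theorem \ref{th:main} also extends the singular case of \cite{BFGS} to several singularities. When $\cM$ is small, because the Stokes constants vanish or because several terms cancel, Theorem \ref{th:main} is only an upper bound.

At $\eta=\eta^*$ a power of $\eps$ depending on the shape of the forcing appears only if $H_1$ depends on $y$ \cite[Section 2.2.3]{BFGS}. By \eqref{eq:pot}, below the threshold it appears for potentials too.

The Duffing oscillator $V=-x^2/2+x^4/4$ with $H_1=x^L\sin\tau$ is treated in \cite[Section 2.2.4]{BFGS} for $\eta\ge L-4$. Here $b=0$ and $U=V+\la^2L^2x^{2L-2}/4$. For all $L\ge5$, $0\le\eta<L-4$ and $\mu>0$, the splitting is therefore transversal and
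\[
\cA=C_0\,\eps^{-1}(\eps\la)^{-2/(L-2)}e^{-a_\eps/\eps}\big(1+O(\eps^\nu)\big),\qquad C_0>0.
\]
For $L=5$ and $\la=\eps$, formula \eqref{eq:aeps} gives $a_\eps=\frac\pi2-\Gamma(\frac34)^2\sqrt{10\eps/\pi}+O(\eps^{3/2})$, because the terms neglected there have relative size $O(x^{-2})$. This is \eqref{eq:ex}.

\section{Heuristic ideas of the proof}\label{se:ideas}

Below the singular case, the corrections produced by averaging overtake $H_0$ at a distance much larger than $\eps$ from $ia$. They break $ia$ into a cluster of singularities, possibly on several scales. Averaging itself remains valid there, and fails only where $|Z|$ is of order one. So we compare the invariant curves with $\Gamma$ instead of $\Gamma_0$.

Where $|Z|$ is below a small power of $\eps$, the averaging error is an arbitrarily high power of $\eps$. It is therefore enough to bound the linearized flow along $\Gamma$ by some fixed power of $1/\eps$, and the cluster need not be described. We get this bound from the theory of multivalent functions. Each passage close to a singular time then changes $\cK$ by an amount which the inner system determines, and these changes add up to $\cM$.

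\section{Description of the proof of Theorem \ref{th:main}}\label{se:proof}

\subsection{Basic notation and technical lemmas}

Fix $\nu_0\in(0,1]$ so small that, with $h_\eps=\eps^{\nu_0}$, we have $1/R_i=O(h_\eps)$ and $\eps H/\cR=\cH^0+h_\eps\cH'$, where $\cH'$ has bounded coefficients. We freeze $\cH'$ and consider $\cH^0+h\cH'$ for small complex $h$. This gives $F^h,K^h,\bK^h,v^h$ and the flow $\phi^h_\tau$ of $v^h$. We omit the superscript when $h=h_\eps$, so that $K=\cK/\cR$. Note that $v^h$ is, up to a factor of modulus one, the vector of signed maximal minors of $D\bK^h$.

The constants $C$ and those in $O(\cdot)$ are independent of $\eps$ but may depend on $n$. \emph{Exponents denoted by $c$ do not depend on $n$.}

\begin{lemma}\label{le:av}
On bounded sets of $(x,y)$ we have $\cK=\eps H_0+O(\eps^2)$ and $F=\phi_{2\pi}+O(\eps^{n+1})$. For small $Z$ and $h$,
\[
F^h-\phi^h_{2\pi}=O\big((|Z|+|h|)^{n/6}\big),\qquad K^h_j=O\big((|Z|+|h|)^{j/6}\big).
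\]
Moreover $Dv^0(0)$ is nilpotent.
\end{lemma}
\begin{proof}
If the coefficients of a Hamiltonian of given degree are $O(\theta)$, then the Schwarz lemma in $\xi$ gives $F-\phi_{2\pi}=O(\theta^{n+1})$ on bounded sets. This proves the first claim.

In the polynomial case the coefficients of $1,X,Y,XY$ in $\eps H/\cR$ tend to zero. So does that of $X^2$, which is $O(\eps R_1/R_2)$, because $\eps v_MR_1^{M-1}/R_2$ is bounded and $M\ge3$. Give $X,Y$ the weights $2,3$. The bracket lowers weights by $5$, and all monomials of $\cH^0$ have weight at least $6$. In the trigonometric case the coefficients of $1,x,Y$ tend to zero. Give $X_\pm,Y$ the weights $2,1$. The bracket lowers weights by $1$, and all monomials of $\cH^0$ have weight at least $2$.

In both cases $v^0$ raises weights, so $Dv^0(0)$ is nilpotent. After the weighted dilation by $\theta=(|Z|+|h|)^{1/6}$, the point lies in the unit polydisc and the coefficients are $O(\theta+|h|\theta^{-5})=O(\theta)$. The estimates follow.
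\end{proof}

In particular $\Gamma(u/\eps)=\Gamma_0(u)+O(\eps)$ on compact subsets of $\{|\Im u|<a\}\cup\{|\Re u|>\rho-3\}$. In inner variables $|\Gamma|=O(h_\eps)$ there.

\begin{lemma}\label{le:shadow}
Consider a solution of $v^h$ along a path of length at most $T$ in complex time, with $T$ large. Suppose that it stays in a fixed ball and that $|v^h|\ge1/T$ on it. Displace it by jumps or by a forcing term of total size $\delta\le T^{-10}$, including the initial displacement. Then the displaced trajectory stays within $T^4\delta$ of the solution.
\end{lemma}
\begin{proof}
Parametrize by arc length, and write the variational equation as $\dot\xi=B\xi$. The vector $v=v^h$ solves it. Decompose a solution as $\xi=fv+\xi^\perp$, orthogonally for the Hermitian product. The vector $D\bK^h\xi$ is constant. The singular values of $D\bK^h$ are bounded and have product $|v|$, so $|\xi^\perp|\le CT|\xi(0)|$. Next, $\dot f|v|^2=(B\xi^\perp,v)+(\xi^\perp,Bv)$, so $|\dot f|\le CT^2|\xi(0)|$.

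Hence the linearized flow between any two points of the path has norm at most $CT^3$. The largest deviation $D$ up to a given time thus satisfies $D\le CT^3(\delta+TD^2)$. If $D\le T^4\delta$ before that time, this gives $D\le2CT^3\delta$, so the bound persists.
\end{proof}

The proof uses the bound on the jumps only while the trajectory is within $T^4\delta$ of the solution.

\begin{lemma}\label{le:diff}
Let $q$ be holomorphic, with $|q|\le\delta$, on $|\Re z|\le2$, $b_1\le\Im z\le b_2$. On $-1\le\Re z\le2\pi+1$, $b_1+1\le\Im z\le b_2-1$ there is a holomorphic $f$, given by a linear integral operator, with $f(z+2\pi)-f(z)=q(z)$ and $|f|\le C(b_2-b_1)\delta$.
\end{lemma}
\begin{proof}
Take $f(z)=\frac1{4\pi i}\int_{ib_1}^{ib_2}q(\xi)\cot\frac{\xi-z}2\,d\xi$. Integrate along the left half of the boundary of the rectangle if $\Re z\le\pi$, and along the right half if $\Re z\ge\pi$. The two definitions agree near $\Re z=\pi$, and the difference equation is the residue theorem.
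\end{proof}

\subsection{The local invariant manifolds}

\begin{proposition}\label{pr:local}
The unstable and stable curves have real analytic parametrizations $Z^{u}$ and $Z^{s}$, defined for $|\Im\ze|\le(a+1)/\eps$ and $|\Re\ze\pm\rho/\eps|\le1/\eps$ respectively. They satisfy $F(Z^{u,s}(\ze))=Z^{u,s}(\ze+2\pi)$, and $Z^{u,s}=\Gamma+O(\eps^{n-1})$ in the variables $(x,y)$.
\end{proposition}

\subsection{The passage through an inner domain}

Let $\ga$ be a petal and let $E=(E',h)$ be small. Denote by $\Psi(\cdot,E)$ the solution of $v^h$ whose value at $z=-i\rho_0$ is the point of $\Sigma_\ga$ with $\bK^h=E'$. Thus $\Psi(z,0)=\ga(z)$.

\begin{proposition}\label{pr:inner}
There is $\beta\ge1$, depending only on $p$, such that the following holds for large $n$, with $\kappa=10\beta+1$ and $m=n/(7p)$.
\begin{enumerate}
\item $|\ga(z)|\asymp|z|^{-\alpha}$ for some $\alpha\ge1/p$. The map $\Psi$ is holomorphic for $z\in\mathcal D$, $|E|\le|z|^{-\beta}/C$. For fixed $h$ it has a local inverse on the ball of radius $|z|^{-\beta}/C$ about $\Psi(z,E)$. Both maps have derivative $O(|z|^\beta)$.
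\item Let $N$ be a large integer, $-1\le\Re z\le2\pi+1$, $\kappa\ln N\le-\Im z\le N-3$ and $|E|\le N^{-\kappa}$. Then
\[
(F^h)^{2N}\Psi(z-2\pi N,E)=\Psi\big((z+2\pi N,E)+S_N(z,E)\big),
\]
where, for a constant vector $\mathbf c$,
\begin{equation}\label{eq:SN}
S_N=\big(\mathbf c+O(1/N)\big)e^{-iz}+O(N^{1-m}).
\end{equation}
In particular the limit \eqref{eq:stokes} exists and is the $K$-component of $\mathbf c$.
\end{enumerate}
\end{proposition}

\subsection{The averaged separatrix}

Fix a small $r_0>0$. Let $A$ be the largest number such that $\Gamma$ is holomorphic, with $|\Gamma|\le r_0$ in inner variables, on
\[
\cQ=\{|\Re\ze|\le\rho/\eps,\ |\Im\ze|\le A\}.
\]
Fix any $0<\sigma\le\nu_0/(2\kappa)$ and put $N=\lfloor\eps^{-\sigma}\rfloor$. Then $E_0=(\bK(P),h_\eps)=O(N^{-2\kappa})$.

\begin{proposition}\label{pr:sep}
For small $\eps$:
\begin{enumerate}
\item $\eps A\to a$, and $|v(\Gamma)|\ge\eps^c$ on $\cQ$.
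\item Singular times exist and $A+\rho_0<A_*\le A+C$. Those with $\Im\ze_j\le A+N$ are bounded in number, at least $20N$ apart, and at least $1/\eps$ from the vertical sides of $\cQ$. If $\Psi_j$ is the map $\Psi$ of the petal $\ga_j$, then $\Gamma(\ze_j+z)=\Psi_j(z,E_0)$ for $|z|\le30N$, $\ze_j+z\in\cQ$.
\item If $\ze\in\cQ$, $\Im\ze\ge0$, is at distance at least $N/2$ from all these $\ze_j$, then $|\Gamma(\ze)|\le CN^{-1/p}$.
\end{enumerate}
\end{proposition}

\subsection{The global unstable manifold}

Fix $s\ge\kappa+1$ so large that $\eps^{-c}N^{-s}\le N^{-2\kappa}$ for the finitely many exponents $c$ that occur below. Then fix $n$ so large that $N^{-m}+\eps^n\le\eps^3N^{-s}$. Put $B=A-s\ln N$.

We claim that $Z^u$ extends holomorphically to $|\Re\ze|\le\rho/\eps$, $|\Im\ze|\le B$. We also claim that, within a bounded distance of $\Re\ze=\rho/\eps$ and for $0\le\Im\ze\le B$,
\begin{equation}\label{eq:global}
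Z^u(\ze)=\Gamma(\ze)+O(\eps^{-c}N^{-s}),\qquad K(Z^u(\ze))-K(P)=\cM e^{-i\ze}+O(N^{-s-1}).
\end{equation}

To see this, iterate $F$ along a horizontal line, starting at the left side of $\cQ$. For each $\ze_j$ lying at most $N/2$ above the line, group into one block the $2N$ steps centred at the point with $0\le\Re(\ze-\ze_j)<2\pi$. The blocks are disjoint by Proposition \ref{pr:sep}(2). Regard the orbit as a trajectory of $v$ with one jump after each block and one after each remaining step. We apply Lemma \ref{le:shadow} with $T=\eps^{-c}$ and $\delta=N^{\beta+1-s}$. As long as the orbit is within $T^4\delta$ of $\Gamma$, the jumps are as follows.
\begin{itemize}
\item Outside the blocks $|Z|\le CN^{-1/p}$. By Lemma \ref{le:av}, each of these $O(1/\eps)$ jumps is at most $N^{-m}$.
\item A block begins at a point $\Psi_j(z-2\pi N,E)$ with $z=\ze-\ze_j+O(1/N)$ and $|E|\le N^{-\kappa}$, by Proposition \ref{pr:inner}(1). Since $|e^{-iz}|\le CN^{-s}$, \eqref{eq:SN} shows that the jump is $O(N^{\beta-s})$ and that it changes $K$ by $\Theta_{\ga_j}e^{-i(\ze-\ze_j)}+O(N^{-s-1})$.
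\end{itemize}
The total size of the jumps is below $\delta$, so the orbit stays close to $\Gamma$ and all iterates are defined. Adding the changes of $K$ gives \eqref{eq:global}. Indeed, a singular time above $A_*+|\ln\eps|$, or more than $N/2$ above the line, corresponds to a term $O(\eps N^{-s})$. The lower half of $\cQ$ follows by conjugation.

\subsection{The difference between the manifolds and the area of the lobes}

Near $\Re\ze=\rho/\eps$ write $Z^s=(x^s,y^s)$ in the original variables. The coordinates
\[
(\ze,G)\mapsto\big(x^s(\ze),\ y^s(\ze)+G/\dot x^s(\ze)\big),\qquad|G|\le\eps^2,
\]
are symplectic. In them the stable curve is $G=0$, and
\[
\cK-\cK(P)=G(1+O(\eps))+O(\eps^n),\qquad F(\ze,G)=(\ze+2\pi+Gf_1,\ G+G^2f_2),\qquad |f_i|\le\eps^{-c}.
\]
The linear term in $G$ of the second component is fixed by area preservation. By \eqref{eq:global}, the unstable curve is a real analytic graph $G=\Delta(\ze)$ over a rectangle of any fixed width with $|\Im\ze|\le B-1$, and
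\begin{equation}\label{eq:Delta}
\Delta(\ze)=\cR\big(\cM e^{-i\ze}+O(N^{-s-1})\big)\qquad\text{for }\Im\ze\ge0.
\end{equation}

Invariance reads $\Delta(\ze+2\pi+\Delta f_1)=\Delta(1+\Delta f_2)$. By Cauchy's estimate for $\Delta'$, it gives $\Delta(\ze+2\pi)=e^{q(\ze)}\Delta(\ze)$ with a real analytic $q=O(\eps^{-c}N^{-s})$. By Lemma \ref{le:diff}, $\Delta=e^f\tilde\Delta$, where $f=O(1/N)$ can be taken real analytic and $\tilde\Delta=\sum c_ke^{-ik\ze}$ is periodic on $|\Im\ze|\le B-3$. Integrating \eqref{eq:Delta} on $\Im\ze=B-3$ we get
\[
c_1=\cR\big(\cM+O(e^{-A}/N)\big),\qquad |c_k|\le C\cR e^{-k(B-3)}\quad(k\ge2),\qquad c_{-k}=\bar c_k .
\]

It remains to bound $c_0$. The map $F$ is exact symplectic, also on the cylinder, because the term linear in $x$ has zero mean. Consider the real loop that goes from $P$ along the unstable curve, crosses to the stable curve along a segment $\ze=\text{const}$, and returns to $P$. The loop and its image have the same action $\oint y\,dx$. So, if $D$ is the maximum of $|\tilde\Delta|$ on the real axis, the integral of $\Delta$ over an interval of length $2\pi$ is $O(\eps^{-c}D^2)=O(D/N)$. Hence $c_0=O(D/N)$. As $D\le|c_0|+C\cR e^{-A}$, we obtain $c_0=O(\cR e^{-A}/N)$.

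Therefore, on the real axis and in the $C^1$ norm,
\[
\tilde\Delta=\cR\big(2\Re(\cM e^{-i\ze})+O(e^{-A}/N)\big).
\]
The primary homoclinic points are the zeros of $\tilde\Delta$, and $\cA$ is $|\int\Delta\,d\ze|$ between consecutive zeros. Since $A_*-A$ is bounded, Theorem \ref{th:main} follows with $\nu=\sigma$.\qed

\section{Local invariant manifolds: proof of Proposition \ref{pr:local}}\label{se:local}

We treat the stable curve. We use Theorems 4.1 and 4.3 of \cite{BFGS}, with the weighted estimates of Propositions 6.4 and 6.10 there, which are proved for every $\eta\ge0$. They give a periodic orbit $(x_p,y_p)=O(\eps)$, equal to the origin in the parabolic case, whose stable manifold is
\[
x=x_p(\tau)+q_0(u),\qquad y=y_p(\tau)+p_0(u)\big(1+\varsigma(u,\tau)\big),\qquad \Re u>u_1 .
\]
Here $u_1$ is independent of $\eps$, and $\varsigma$ is real analytic and uniformly $O(\eps)$. We take $\rho>u_1+5$.

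By \textbf{H2}, the quotient $[\pa_yH_1(q_0,p_0,\tau)-\pa_yH_1(0,0,\tau)]/p_0$ is bounded on this half-plane and has zero mean. So on the manifold $du/d\tau=\eps(1+b_0(u,\tau)+O(\eps))$ with $b_0$ bounded and $\av{b_0}=0$. In the variable $\xi=u/\eps$ the period map is thus $f(\xi)=\xi+2\pi+O(\eps)$, for $\Re u>u_1+1$.

Let $u$ range over a compact rectangle in $\Re u>u_1+2$. By Cauchy's estimates, at the $k$-th iterate
\[
|f'-1|\le\frac{C\eps}{k+1/\eps},\qquad |f''|\le\frac{C\eps}{(k+1/\eps)^2}.
\]
Hence $|(f^k)'|\le C(1+\eps k)^{C\eps}$, and
$(\ln(f^k)')'=\sum_{j<k}(f^j)'\,(f''/f')\circ f^j$ converges to a sum which is $O(\eps^2)$. So, for a real $\xi_0$, the functions $\alpha_k=(f^k-f^k(\xi_0))/(f^k)'(\xi_0)$ converge to some $\alpha_\infty$ with $\alpha_\infty'=1+O(\eps)$.

The derivative of $\alpha_k\circ f-\alpha_k$ is $(f'\circ f^k-1)\alpha_k'$, which tends to zero. Hence $\alpha_\infty\circ f-\alpha_\infty$ is a constant $2\pi+O(\eps)$. Normalizing and inverting $\alpha_\infty$ gives $Z^s$ with $F\circ Z^s=Z^s(\cdot+2\pi)$ and $Z^s(u/\eps)=\Gamma_0(u)+O(\eps)$.

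The function $\cK\circ F-\cK$ is $O(\eps^{n+1})$ on a fixed polydisc and vanishes at $P$. In the parabolic case the components of the vector field of $H$ lie in the ideal generated by $y$ and $x^{\lceil m_0/2\rceil}$, and so does this function. In both cases it is $O(\eps^{n+1}|p_0(u)|)$ on the stable curve. Summing along the forward orbit gives $\cK(Z^s)=\cK(P)+O(\eps^n)$.

Finally compare the functions $\tau\mapsto Z^s(\ze+\tau)$ and $\tau\mapsto\phi_\tau(Z^s(\ze))$. Both are bounded on a disc of radius comparable to $1/\eps$, so their derivatives of order $n+1$ are $O(\eps^{n+1})$. They agree up to $O(\eps^{n+1})$ at $\tau=0,2\pi,\dots,2\pi n$. By polynomial interpolation, so do their first derivatives at $0$. Thus $Z^s$ solves the equations of $\cK$ up to $O(\eps^{n+1})$.

Since $|\nabla\cK|\asymp\eps$ here, a bounded real translation of $\ze$ gives $Z^s(\rho/\eps)=\Gamma(\rho/\eps)+O(\eps^{n-1})$. Gronwall's inequality, with Lipschitz constant $O(\eps)$ and time $O(1/\eps)$, completes the proof.\qed

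\section{The inner domains: proof of Proposition \ref{pr:inner}}\label{se:inner}

\subsection{Petals and flow box coordinates}

By \textbf{H3}, $K^0$ vanishes at the origin to order at most $p+1$. In the trigonometric case this holds on each plane $X_\pm=0$, because $v^0$ vanishes on their intersection. So $\bK^0=0$ is a curve with finitely many branches, on which $|v^0|\ge|Z|^p$.

Parametrize a branch by a uniformizer $\xi$, so that $|Z|\asymp|\xi|^j$ with $j\le p+1$. On it $v^0$ is a holomorphic vector field vanishing at $\xi=0$. A nonzero linear part would give a nonzero eigenvalue of $Dv^0(0)$, so the zero has order $k+1\ge2$. Then $|v^0|\asymp|\xi|^{j+k}$, and $\alpha=j/k$ lies in $[1/p,\,p+1]$.

For a suitable uniformizer the time along the branch is $z=\xi^{-k}+\text{const}\cdot\ln\xi$. This relation has $k$ inverses $\xi\sim z^{-1/k}$ on a neighbourhood of $\mathcal D$, if $\rho_0$ is large. These are the petals. Every point of the punctured branch near $0$ is $\ga(z)$ for some petal and some large $z$ with $|\arg z+\pi/2|\le9\pi/8$. No petal is a translate of another one, or a nontrivial translate of itself.

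Join $-i\rho_0$ to $z$ by an arc and a radial segment, and apply Lemma \ref{le:shadow} with $T=C|z|^{p+2}$. It shows that $\Psi$ is holomorphic for $|E|\le|z|^{-c}/C$, with $|\Psi-\ga|\le|z|^{-1}$. By Cauchy's estimates, its first two derivatives are $O(|z|^c)$ on a slightly smaller set. Since $\pa_z\Psi=v^h$ and $\bK^h\circ\Psi=E'$, the Jacobian with respect to $(z,E')$ has modulus one. The inverse function theorem gives statement 1.

By Lemma \ref{le:av} we then have $F^h\circ\Psi=\Psi\circ\hat F$, where $\hat F$ is holomorphic and
\begin{equation}\label{eq:Fhat}
|\hat F(z,E)-(z+2\pi,E)|\le|z|^{-m}\qquad\text{for }\Im z\le-C,\ |E|\le|z|^{-\beta}/C .
\end{equation}

\subsection{Induction on scales}

Put $S_N(z,E)=\hat F^{2N}(z-2\pi N,E)-(z+2\pi N,E)$. Fix a large $N_0$ and let $d_N=N_0^{1/2}+5\beta\ln N$. We prove for all $N\ge N_0$ that $S_N$ is defined and
\begin{equation}\label{eq:ind}
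|S_N|\le N^{-2\beta}\qquad\text{for }|\Re z|\le10,\quad d_N\le-\Im z\le N,\quad|E|\le N^{-2\beta}.
\end{equation}
For $N\le N_0^2$ this holds because each of the $2N$ steps has error at most $N^{-m/4}$.

Suppose that \eqref{eq:ind} holds for some $N$. Then $DS_N$ is bounded on a slightly smaller set. Comparing $\hat F^{2N}\circ\hat F$ with $\hat F\circ\hat F^{2N}$ gives
\[
S_N(z+2\pi,E)-S_N(z,E)=O(N^{-m}).
\]
By Lemma \ref{le:diff}, $S_N$ differs by $O(N^{1-m})$ from a bounded periodic function on $d_N+2\le-\Im z\le N-2$. On the lower boundary $S_N=O(N^{1-m})$, directly from \eqref{eq:Fhat}. Estimate the harmonics $e^{ikz}$ with $k\ge0$ there, and the others on the upper boundary. This gives
\begin{equation}\label{eq:exp}
S_N=\mathbf c_N(E)e^{-iz}+O\big(e^{2(\Im z+d_N)}\big)+O(N^{1-m}),\qquad|\mathbf c_N|\le Ce^{d_N},
\end{equation}
for $-1\le\Re z\le2\pi+1$, $d_N+3\le-\Im z\le N-3$ and $|E|\le N^{-2\beta}/2$. The function $\mathbf c_N$ is holomorphic, and the constants do not depend on $N_0$.

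Now let $N'>N_0^2$ and $N=\lceil\sqrt{N'}\rceil$. If $-\Im z\ge N/2$, all $2N'$ steps defining $S_{N'}$ have error $O(N^{-m})$. Otherwise the same holds outside one block of $2N$ steps, to which \eqref{eq:exp} applies. In either case
\[
|S_{N'}|\le Ce^{d_N-d_{N'}}+CN'N^{-m}\le C(N')^{-5\beta/2}\le(N')^{-2\beta}.
\]
The same bound for the partial orbits keeps them in the domain of \eqref{eq:Fhat}. This proves \eqref{eq:ind}, and hence \eqref{eq:exp}, for all $N\geq N_0$.

From now on $N_0$ is fixed, so $e^{d_N}=O(N^{5\beta})$. For $-\Im z\ge\kappa\ln N$ the middle term in \eqref{eq:exp} is $O(|e^{-iz}|/N)$. For $|E|\le N^{-\kappa}$, Cauchy's estimate gives $\mathbf c_N(E)-\mathbf c_N(0)=O(N^{7\beta-\kappa})=O(1/N)$.

Finally, for $N\le N'\le2N$ we have $S_{N'}(z,0)-S_N(z,0)=O(N^{1-m})$. At $z=-i\kappa\ln(2N)$ this gives $\mathbf c_{N'}(0)-\mathbf c_N(0)=O(1/N)$. Hence $\mathbf c_N(0)=\mathbf c+O(1/N)$, and \eqref{eq:SN} follows.\qed

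\section{The averaged separatrix: proof of Proposition \ref{pr:sep}}\label{se:sep}

\subsection{The height of the rectangle and the speed}

We use Cartwright's theorem \cite[Chapter 2]{Ha}: if $f=\sum a_kz^k$ is holomorphic in the unit disc and takes no value more than $q$ times, then $|f(z)|\le C_q\max_{k\le q}|a_k|\,(1-|z|)^{-2q}$. Put $\osc(\ze,\varrho)=\max_{|\ze'-\ze|\le\varrho}|f(\ze')-f(\ze)|$. Together with Cauchy's estimates, the theorem gives
\begin{equation}\label{eq:doubling}
\osc(\ze,3\varrho/4)\le C_q\osc(\ze,\varrho/8)
\end{equation}
whenever $f$ is at most $q$-valent on the disc of centre $\ze$ and radius $\varrho$. Here $C_q$ depends only on $q$.

Clearly $\liminf\eps A\ge a$. For a small fixed $\delta$, the map $\Gamma$ is injective on every disc of radius at most $\delta/\eps$ in $\cQ$. Indeed, if $\Gamma(\ze+\varpi)=\Gamma(\ze)$ at one point, uniqueness of solutions gives the same identity on the convex set $\cQ\cap(\cQ-\varpi)$. This set contains $0$. But $\Gamma$ is injective on $|\ze|\le2\delta/\eps$, being close to $\Gamma_0(\eps\ze)$.

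By B\'ezout's theorem, $y\circ\Gamma$ therefore has bounded valence on these discs. Suppose that $\eps A\ge a+\delta'$ along a sequence, with $\delta'>0$. Applying \eqref{eq:doubling} along chains of discs, we find that $y\circ\Gamma(u/\eps)$ is locally bounded on $|\Re u|<\rho$, $|\Im u|<a+\delta'$. By Vitali's theorem $p_0$, and hence $q_0$, extends there. This contradicts the definition of $a$. So $\eps A\to a$.

For the speed we need a valence independent of $n$. Choose a basis of linear forms $l$, none of which vanishes on the tangent line of a branch of $\bK^0=0$. The map $(\bK^0,l)$ has an isolated zero at the origin, of multiplicity at most $q=2p+2$. Multiplicity is preserved under small perturbations. So, if $r_0$ and $\eps$ are small, $l$ is at most $q$-valent on $\{\bK=\bK(P),\ |Z|\le r_0\}$, and \eqref{eq:doubling} holds for $f=l\circ\Gamma$.

The bound $|v(\Gamma)|\ge\eps^c$ is clear where $\Gamma$ is close to $\Gamma_0$. Let $\ze\in\cQ$ have $\Im\ze\ge a/(2\eps)$, and be at least $1$ from the top and $1/\eps$ from the vertical sides. Start from $\varrho=1$ and replace repeatedly $(\ze,\varrho)$ by $(\ze-i\varrho/2,3\varrho/2)$. All these discs have the same highest point. By \eqref{eq:doubling}, each step multiplies $\osc(\ze,\varrho/8)$ by at most $2C_q$.

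After at most $3|\ln\eps|$ steps we have $\varrho\asymp\delta/\eps$. Then $\Gamma$ is close to $\Gamma_0$ on the disc of radius $\varrho/8$, so the oscillation is at least $\eps^c$ for one of the forms $l$. Going back, $|\dot\Gamma|\ge\eps^c$ somewhere in the first disc. As $|\ddot\Gamma|\le C|\dot\Gamma|$, the speed is comparable at points a bounded distance apart. This proves statement 1.

\subsection{The singular times}

We take $r_0$ so small that $|Z|\ge2r_0$ on the sections $\Sigma_\ga$ and at all points $\ga(z)$ with $|z|=\rho_0$. Then every singular time has $\Im\ze_*-\rho_0>A$.

\emph{Claim.} If $\ze\in\cQ$, $\Im\ze\ge0$ and $|\Gamma(\ze)|\ge N^{-1/p}$, there is a singular time within $C|\Gamma(\ze)|^{-p}$ of $\ze$.

At $Z=\Gamma(\ze)$ we have $\bK^0=O(h_\eps)$, so $|v^0|\ge1/(2N)$ by \textbf{H3}. Thus $D\bK^0$ has a right inverse of norm $O(N)$. Newton's method gives a point $\ga(z')$ within $O(Nh_\eps)$ of $Z$, and $|z'|\le C|Z|^{-p}$. By Proposition \ref{pr:inner}(1), $Z=\Psi(z,E_0)$ with $|z-z'|\le1$. Put $\ze_*=\ze-z$.

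The identity $\Gamma(\ze_*+\cdot)=\Psi(\cdot,E_0)$ persists along the radial segment from $z$ to the circle of radius $\rho_0$, as long as we remain in $\cQ$. On that circle $|\Psi|>r_0$, so the segment leaves $\cQ$. Its length is $O(N)$, while $\Gamma=O(h_\eps)$ within a distance comparable to $1/\eps$ of the real axis and of the vertical sides. So it leaves through the top. Hence $\Im z<0$, which in $\mathcal D$ means $-\pi<\arg z<0$.

We can therefore continue the identity inside $\cQ$ along a circle to $-i|z|$, and then vertically up to $-i\rho_0$. So $\ze_*$ is a singular time, and the claim is proved.

The claim gives statement 3. By maximality of $A$ there is a point with $|\Gamma|=r_0$, so it also gives $A_*\le A+C$.

Let now $\Im\ze_j\le A+N$. Such a time is not within $1/\eps$ of a vertical side, because $\Gamma$ is small there up to height $(a+1)/\eps$. The identity $\Gamma(\ze_j+z)=\Psi_j(z,E_0)$ holds on a vertical segment which enters $\cQ$, and therefore on the stated convex set.

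Suppose that two such times satisfy $|\ze_1-\ze_2|<20N$ and $\Im\ze_1\le\Im\ze_2$. Then $\Psi_1(z,E_0)=\Psi_2(z+\ze_1-\ze_2,E_0)$ near $z=-2iN$, and by continuation up to $z=-i\rho_0$. There the left side has norm at least $2r_0$, so $\ze_1-\ze_2$ is bounded. If this happens for a sequence $\eps\to0$, a limit gives $\ga_1=\ga_2(\cdot+\varpi)$. So the types agree and $\ze_1-\ze_2\to0$. By local injectivity of $\Psi$, $\ze_1=\ze_2$.

Finally, two such times of the same type satisfy $\Gamma(\ze_1-2iN)=\Gamma(\ze_2-2iN)$. By the injectivity argument above they are at least $\delta/\eps$ apart. So their number is bounded.\qed

\section{Nondegenerate inner systems: proof of Theorem \ref{th:generic}}\label{se:generic}

\subsection{The scalings}

In case A take $R_1=R$ and $R_2=R^{\fe/2}/\eps$, so that $\cR=R^\fe/\eps$. The terms of degree $j$ in $W$ get the factor $R^{j-L}$. The coefficients coming from $V$ are $O(\eps^2R^{M-\fe})$. They tend to zero because $\eta<2(L-M)/(M-\fe)=\eta^*$.

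In cases B1 and B2 take $R_1=R_2=\la^{-1/(L-2)}$. The largest coefficient coming from $H_0$ is $\eps v_MR_1^{M-2}$. It tends to zero if $\eta<\eta_1$, and is a constant $c_0$ if $\eta=\eta_1$.

In case B3 define $R_1,R_2$ by $R_1=\la R_2^{L-1}$ and $R_2=\eps R_1^{M-1}$. Then $q=R_1/R_2$ is a multiple of $\eps^\xi$, where
\[
\eta+1=\xi(L-1)+(1+\xi)\frac{L-2}{M-2}.
\]
So $0<\xi<1$ exactly when $\eta_1<\eta<(L-2)M/(M-2)=\eta^*$. The monomial $x^jy^l$ of $H_1$ gets the factor $q^jR_2^{j+l-L}$. The monomials $y^2$ and $x^j$ of $H_0$ get the factors $\eps/q$ and $R_1^{j-M}$. This gives the inner Hamiltonians of the table.

\subsection{Verification of H3}

By Lemma \ref{le:av}, $\sum K_j^0$ is a formal power series. Its vector field, times $2\pi$, is the unique formal logarithm of $F^0$ with nilpotent linear part. So the series can be computed after a periodic change of variables.

Given positive weights, call \emph{excess} of a monomial its weight minus the amount by which the bracket lowers weights. Excesses add under brackets. We compute the part $K^*$ of $\sum K^0_j$ of lowest weight.
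\begin{itemize}
\item[A.] Give $X$ (or $X_\pm$) and $Y$ the weights $1$ and $L-\fe/2$. The shear $\tilde y=y+\la\pa_xW_1$ removes the potential, and leaves a quasi-homogeneous Hamiltonian of positive excess. Its mean is $K^*$. Thus $K^*=\frac12\tilde Y^2\pm\frac12L^2\av{g_1^2}X^{2L-\fe}$. In the trigonometric case this is the expression on $X_-=0$, and the conjugate coefficient appears on $X_+=0$. For real $g\not\equiv0$ we have $\av{g_1^2}>0$.
\item[B1.] With equal weights, $K^*=K_2^0=J/2$.
\item[B2.] Take the weights $1/M$ and $1/(2L-2)$; here $L\ge M$. The excess of a monomial of $Q$ is positive and increases strictly with the power of $X$. Brackets of multiples of $Y^L$ vanish and $\av Q=0$. Hence $K^*=c_0X^M+\frac12J(0,1)Y^{2L-2}$.
\item[B3.] Take the weights $L-1$ and $1$. The shear $X=\tilde X+Lg_1Y^{L-1}$ gives $K^*=v_M\av{(\tilde X+Lg_1Y^{L-1})^M}$.
\end{itemize}
In each case the condition of the table says that $K^*$, its vector field and (in the trigonometric case) $X_+X_-$ have no common zero except the origin. By quasi-homogeneity \textbf{H3} follows, with $p$ depending only on the weights.

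The same argument applies to any $H_1$ when $\eta\ge\eta^*$, with $R_1=\eps^{-2/(M-\fe)}$ and $R_2=\eps^{-r}$. The monomials of $H_1$ that survive have zero mean and order at least $2r$, so $K^*$ is the leading part of $H_0$.

Each condition is the nonvanishing of a polynomial in $g$ or $Q$. These polynomials are not identically zero. In case A this is clear. For
\[
Q=X^L\cos\tau+X^{L-1}Y\sin\tau+XY^{L-1}\cos2\tau+Y^L\sin2\tau,
\]
$J$ is a combination of $X^{2L-2}$ and $Y^{2L-2}$ with nonzero coefficients, which settles B1 and B2. In case B3, the functions $1,g_1,\dots,g_1^{M-1}$ are linearly independent. So the moments $\av{g_1^2},\dots,\av{g_1^M}$ fill an open set, on which the discriminant cannot vanish identically.

\subsection{The Stokes constants are generically nonzero}

\emph{Step 1: dependence on parameters.} Suppose that $K^0$ is changed by $O(|Z|^{n/6})$. In the coordinates $\Psi$ the new curve has $E=O(|z|^{-m})$, and on it $\dot z=1+O(|z|^{-m})$. So a petal changes by a translation and by $O(|z|^{1-m})$. By \eqref{eq:SN}, $\Theta_\ga$ is multiplied by a nonzero factor. We may therefore use, in place of $K^0$, the Taylor polynomial of degree $n$ of $\sum K^0_j$. This is a polynomial function of a finite jet of $F^0$.

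Consider maps for which this series has no terms of weight lower than $K^*$, and a nondegenerate part of that weight. By the implicit function theorem, after a weighted dilation, the branches of $\bK^0=0$ are perturbations of those of the lowest part. So the petals depend holomorphically on the coefficients, with locally uniform bounds. The estimates of Section \ref{se:inner}, and hence the limit \eqref{eq:stokes}, are then locally uniform. Thus $\Theta_\ga$ is continuous under uniform convergence of such maps near $0$, and holomorphic in holomorphic families.

\emph{Step 2: a Melnikov computation.} Fix a real inner Hamiltonian $\cH^0$ of the class under study which satisfies the condition and is a trigonometric polynomial in $\tau$. Let $f$ be $X^L$ or $X_+^L+X_-^L$ in case A, and $Y^L$ in cases B2 and B3. In case B1 let $f$ be a real form of degree $L$ coprime to $J$. On each petal of the quasi-homogeneous Hamiltonian $K^*$, after a translation, $f(\ga(z))=c_2z^{-\alpha'}$ with $c_2\ne0$ and $\alpha'>0$.

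Let $F_\xi$ be the period map of $K^*+\xi f\cos\tau$, and $K_\xi$ the Taylor polynomial of Step 1. Then $K_0\circ F_0=K_0$. If a dot denotes $\pa_\xi$ at $\xi=0$, the function
\[
(K_\xi\circ F_\xi-K_\xi)^{\textstyle\cdot}=\dot K\circ F_0-\dot K+\int_0^{2\pi}\{K^*,f\}\circ\phi_\tau\,\cos\tau\,d\tau
\]
is $O(|Z|^n)$; here $\phi$ is the flow of $K^*$. The derivative of the energy in \eqref{eq:stokes} is the sum of this function over the points $\ga(z+2\pi j)$, $-N\le j<N$, where $z=-i\kappa\ln N$. Extending the sum to all $j$ costs $O(N^{1-m})$, and then the terms with $\dot K$ cancel. So
\[
\dot\Theta_\ga=c_2\alpha'e^{iz}\int_{-\infty}^\infty(z+\tau)^{-\alpha'-1}\cos\tau\,d\tau .
\]
By Hankel's formula this has modulus $\pi|c_2|/\Gamma(\alpha')\ne0$. Fix a small real $\xi$ for which all Stokes constants of $F_\xi$ are nonzero.

\emph{Step 3: approximation within the class.} For an integer $k$, rewrite $\cH^0$ in the time $\tau/k$, and apply the weighted dilation which keeps $K^*$ unchanged. We get a Hamiltonian $\cH_k$ of the same class, of period $2\pi/k$.

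As $k\to\infty$, the flow of $\cH_k$ at the times $2\pi j/k$, $j\le k$, converges near $0$ to the flow of $K^*$. Between these times it changes by $o(1)$, apart from a shear in cases A and B3, and this shear preserves $f$. So $f$ composed with the flow of $\cH_k$ converges uniformly to $f\circ\phi_\tau$. By variation of constants, the period map of $\cH_k+\xi f\cos\tau$ converges to $F_\xi$. By Step 1, for large $k$ this member of the class satisfies the condition and has nonzero Stokes constants.

Join it by a complex line to any other member that satisfies the condition. The condition fails at only finitely many points of the line. Along a path avoiding them all petals can be continued, and the Stokes constants continue holomorphically up to nonzero factors. So their zeros on the line are isolated. This proves density, and Step 1 gives openness.\qed

\section{Time dependent potentials: proof of Theorem \ref{th:pot}}\label{se:pot}

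We take $\sigma$ small and then $n$ large. A prime denotes $\pa_x$, and $X=\chi/R$. Put $\theta=(M-\fe)/(2d)\in(0,\frac12)$, so that $2\theta=1/(\eta^*+1)$.

\subsection{The cluster of singularities}

Along the unperturbed separatrix $u-ia\sim\omega w^{-\theta}$, where $\omega$ is a constant multiple of $\la^{2\theta}$ and $\arg\omega=-\pi/2+\theta\varphi$. Since $\eta<\eta^*$, $|\omega|/\eps$ is a negative power of $\eps$. Replacing $U$ by $v_M\chi^M(1+w)$ gives the model time
\[
\hat u=ia+\omega\Phi(w),\qquad\Phi(w)=w^{-\theta}+\theta\int_0^w\xi^{-\theta-1}\big(1-(1+\xi)^{-1/2}\big)d\xi .
\]
Here $\Phi'=-\theta w^{-\theta-1}(1+w)^{-1/2}$ and $\Phi_\infty:=\Phi(+\infty)=\Gamma(1-\theta)\Gamma(\frac12+\theta)/\sqrt\pi$. Subtract from the integral defining $a_\eps$ the same integral for $V$. The bounded part of the path contributes $O(\la^2)$, and dominated convergence in the variable $w$ gives
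\begin{equation}\label{eq:aeps}
a_\eps=a-|\omega|\big(\Phi_\infty\cos\theta\varphi+o(1)\big).
\end{equation}
This is the second formula in \eqref{eq:pot}.

The function $\Phi$ is a Schwarz--Christoffel map. It sends the upper half-plane onto the part of the sector $-\pi\theta<\arg\Phi<0$ lying beyond the perpendicular from $\Phi_\infty$ to the ray $\arg\Phi=-\pi\theta$. The foot of this perpendicular is the image of $w=-1$. By reflection, $\ln w$ is a holomorphic function of $\Phi$ outside the polygonal line with vertices $\Phi_\infty e^{2\pi ik\theta}$, on the universal cover of the punctured plane.

Put $u_v=ia+\omega\Phi_\infty$. Since $|\varphi|<\pi$, both edges that leave this vertex point strictly upwards in the $\hat u$ plane. So, for small $\delta>0$, the sector $|\arg(\hat u-u_v)+\pi/2|\le\pi/2+\delta$ lies in the union of the two outer half-planes bounded by these edges. On it $w$ stays away from $-1$, and $|d\hat u/d\ln\chi|\asymp|\hat u-u_v|$.

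Let $\Omega$ be the part of this sector where $\eps N^{1/2}\le|\hat u-u_v|\le\delta_1$, with $\delta_1$ small and fixed. On $\Omega$ the variable $\chi$ is large, and $y_0=\sqrt{-2U}$ satisfies
\[
|y_0|^2\asymp|\chi|^M(1+|w|),\qquad\vartheta:=\frac{\eps|y_0|}{|\chi|^{\fe/2}}\asymp\frac\eps{|\hat u-u_v|}\le N^{-1/2},\qquad|X|^{L-\fe}\le C\vartheta .
\]

\subsection{The time along the averaged separatrix}

The shear $\tilde y=y+\la W_1'$ turns $H$ into $\frac12(\tilde y-\la W_1')^2+V$. By uniqueness of the formal logarithm in the variables $(Z,h)$, its averaged Hamiltonian differs from $\cK$ by a constant and by $O(\cR(|Z|+|h|)^{n/6})$. This error is negligible in what follows.

Let $\tilde H$ be the oscillating part of the new Hamiltonian and $S$ its primitive in $\tau$ with zero mean. Then $\cK/\eps$ begins with $\frac12\tilde y^2+U+\eps k$, where
\[
k=\tfrac12\av{\{\tilde H,S\}}-\{\tfrac12\tilde y^2+U,\ S|_{\tau=0}\}=\tilde yf(x)+U_3+\la(U'\psi-\tilde y^2\psi').
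\]
Here $U_3=-\la^3\av{W_2'W_1'W_1''}$, $\psi=W_2'(x,0)$, and the form of $f$ is irrelevant.

Around a point of $\Omega$, rescale the displacement of $x$ by $|\chi|^{\fe/2}$ and $\tilde y$ by $|y_0|$. In the time $\tau$ the Hamiltonian then has coefficients $O(\vartheta)$. So $\eps k$ has relative size $O(\vartheta)$, and the later terms have relative size $O(\vartheta^2)$.

The curve $\Gamma$ lies on a level $\cK/\eps=\mathcal E=O(\eps^2)$. Solve this equation for $\tilde y$ near $y_0$, and use $du=\pa_{\mathcal E}\tilde y\,dx$, where $u=\eps\ze$. We get
\begin{equation}\label{eq:time}
du=\big(1+O(\vartheta^2)\big)\frac{dx}{y_0}+\eps\frac{U_3}{y_0^3}\,dx+\eps\la\,d\Big(\frac\psi{y_0}\Big).
\end{equation}
On the bounded part of the path defining $a_\eps$, simply $du=(1+O(\eps^2))\,dx/y_0$. On the ray $w>0$, the leading terms of $U_3$ and $U$ give
\begin{equation}\label{eq:b}
\frac{U_3}{y_0^3}\,dx=\Big(\frac w{1+w}\Big)^{3/2}\big(ib+O(|\chi|^{-1}+\eps)\big)\frac{d\chi}\chi ,
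\end{equation}
with $b$ as in the theorem. For instance, in the polynomial case $1/y_0=i/\sqrt{2U}$ and $U_3\sim-\la^3L^3(L-1)\av{g_1^2g_2}x^{3L-4}$.

The same computation for the inner system gives the time along the corresponding branch of $\bK^0=0$:
\begin{equation}\label{eq:z0}
z^0(X)=c_3X^{\fe-L}+ib\ln X+\text{const}+O(X^{L-\fe}).
\end{equation}
Here $c_3X^{\fe-L}$ has the argument of $\omega$ on the ray $w>0$. So this ray determines a petal $\ga$.

Let $x_1$ be the last point of the ray in $\Omega$, with coordinates $X_1,w_1,\hat u_1$, and let $\ze_1$ be the time at which $\Gamma$ reaches it. For small $\sigma$, both $w_1$ and $|\chi(x_1)|$ exceed $N$. By Proposition \ref{pr:inner}(1),
\[
\Gamma(\ze_1)=\Psi(z_1,E_0),\qquad z_1=z^0(X_1)+O(1/N),\qquad \eps z_1=(\hat u_1-u_v)(1+o(1)).
\]
Put $\ze_*=\ze_1-z_1$. Integrate \eqref{eq:time} up to $x_1$ and divide by $\eps$. Up to errors $O(\eps^\nu)$, the contributions are as follows.
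\begin{itemize}
\item The term $O(\vartheta^2)$ gives $O(\int\vartheta\,|d\ln\chi|)=O(N^{-1/2})$.
\item The term $dx/y_0$ gives its integral up to infinity, plus $c_3X_1^{\fe-L}$.
\item The term \eqref{eq:b} gives $(ib/d)\ln w_1$ plus a constant.
\item The last term gives a constant.
\end{itemize}
Since $w_1^{1/d}/X_1$ is a constant multiple of $R\la^{2/d}$, subtracting \eqref{eq:z0} yields
\begin{equation}\label{eq:zstar}
\Im\ze_*=\frac{a_\eps}\eps+\Re b\,\ln\big(R\la^{2/d}\big)+\text{const}+O(\eps^\nu),
\end{equation}
with a constant independent of $\eps,\mu,\eta$.

We must check that $\ze_*$ is the only time that enters $\cM$. By \eqref{eq:time}, $du/d\hat u$ is uniformly close to $1$ on $\Omega$ if $\delta_1$ is small. Hence so is $(u-\eps\ze_*)/(\hat u-u_v)$. Thus $\Gamma$ continues holomorphically, with $|\Gamma|=o(1)$, to
\[
|\arg(\ze-\ze_*)+\pi/2|\le\pi/2+\delta/2,\qquad2N^{1/2}\le|\ze-\ze_*|\le\delta_1/(2\eps).
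\]
Farther from $\ze_*$, by \textbf{H4}, it is close to $\Gamma_0$ up to a height $(a+\delta_2)/\eps$ with $\delta_2>0$. Directly below $\ze_*$ it equals $\Psi(\ze-\ze_*,E_0)$.

So $\ze_*$ is a singular time of type $\ga$, and every singular time below $\Im\ze_*+|\ln\eps|$ is within $O(N^{1/2})$ of it. By Proposition \ref{pr:sep}(2) there is no other. Theorem \ref{th:main} and \eqref{eq:zstar} now give \eqref{eq:pot}, with $C_0$ a positive multiple of $|\Theta_\ga|$. By Theorem \ref{th:generic}, $C_0$ is generically positive.

\subsection{Positivity of the constant}

Consider the polynomial case with $g=\sum\hat g_ke^{ik\tau}$, $\hat g_{-k}=\hat g_k\ge0$ and $\hat g_1>0$; a translation of $\tau$ does not change $\cA$. The inner equation is $\ddot X=-LgX^{L-1}$. Put $\alpha=1/(L-2)$. By \eqref{eq:z0}, the first component of $\ga$ is
\[
c_4(iz)^{-\alpha}+O(\varrho(z)),\qquad c_4>0,\qquad \varrho(z)=|z|^{-1-\alpha}\ln|z|.
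\]
Since $g$ is even, the equation is reversible and $K^0$ is even in $Y$. After a real translation of $z$ we may therefore assume that $\ga$ has real $X$ and imaginary $Y$ on the negative imaginary axis. Suppose that $\Theta_\ga=0$.

\emph{Two exact solutions.} By \eqref{eq:Fhat} and Cauchy's estimates, $D\hat F=I+O(|z|^{\beta-m})$. So the limits $\lim_k\hat F^{\pm k}(z\mp2\pi k,0)=(z,0)+O(|z|^{1-m})$ exist for $\Im z\le-C$ and $\pm\Re z\le20$.

Apply \eqref{eq:SN} with $N=\lfloor e^{|\Im z|/\kappa}\rfloor$ and then iterate $N$ times backwards. We find that the two limits differ by $e^{-iz}(\mathbf c+O(|z|^{\beta+1-m}))$. As $\Theta_\ga=0$, only the $z$-component of $\mathbf c$ can be nonzero. Hence their images $\ga^{u}$ and $\ga^{s}$ under $\Psi$ differ by $O(|\dot\ga|e^{\Im z})=O(|z|^{-1-\alpha}e^{\Im z})$.

Let $X^{u,s}(z,\tau)$ be the value of $X$ at time $\tau$ on the solution that starts at $\ga^{u,s}(z-\tau)$. These functions are periodic in $\tau$, equal to $c_4(iz)^{-\alpha}+O(\varrho)$, and solve
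\begin{equation}\label{eq:pde}
(\pa_z+\pa_\tau)^2X+LgX^{L-1}=0.
\end{equation}
Moreover $X^s(z,\tau)=\overline{X^u(-\bar z,-\tau)}$, and $D=e^{iz}(X^u-X^s)=O(|z|^{-1-\alpha})$ for $|\Re z|\le2$. By the differential equation and Cauchy's estimates, these bounds hold for the derivatives in $z$ and $\tau$ as well.

\emph{Gluing.} Put
\[
f_\pm(z,\tau)=\frac1{2\pi i}\int\frac{z'D(z',\tau)}{z(z'-z)}\,dz',
\]
where the path rises from $-i\infty$ along $\Re z'=\pm2$ and ends horizontally at a fixed point of the imaginary axis. For $\Im z\le-C$ and $\pm\Re z\le1$ we have $f_\pm=O(\varrho)$, and $f_+-f_-=D$ on the overlap. So
\[
\tilde X=X^u-e^{-iz}f_+=X^s-e^{-iz}f_-
\]
is holomorphic in a lower half-plane and solves \eqref{eq:pde} up to $O(\varrho e^{\Im z})$. We replace $\tilde X$ by its average with $\overline{\tilde X(-\bar z,-\tau)}$, which keeps these properties.

Since $\varrho$ is integrable on horizontal lines, Fourier inversion gives
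\[
\tilde X=\sum_ke^{ik\tau}\int_0^\infty e^{-i\xi z}\hat X_k(\xi)\,d\xi .
\]
The functions $\hat X_k$ are real. Apart from the term $c_4\xi^{\alpha-1}/\Gamma(\alpha)$ in $\hat X_0$, they are continuous on $[0,\infty)$, vanish at $0$, and are $O(k^{-2})$ on compact sets. The transform of the error in \eqref{eq:pde} vanishes for $\xi\le1$, as we see by moving the line of integration downwards. Therefore
\begin{equation}\label{eq:conv}
(\xi-k)^2\hat X_k=L\sum_{k_0+\dots+k_{L-1}=k}\hat g_{k_0}\,\hat X_{k_1}*\dots*\hat X_{k_{L-1}},\qquad0<\xi<1 .
\end{equation}

\emph{The contradiction.} As $\alpha\le1$, we have $\hat X_0>0$ on some interval $(0,\xi_0)$. Let $\mathsf n$ be the sum of the negative parts of the $\hat X_k$, and $\mathsf m=\sum|\hat X_k|$. Both are integrable on $(0,1)$.

Fix $\xi_1<1$. On $(0,\xi_1)$ the factor $(\xi-k)^{-2}$ is bounded, except for $k=0$ and $\xi<\xi_0$, where $\hat X_0$ has no negative part. So \eqref{eq:conv} gives $\mathsf n\le C\,\mathsf m^{*(L-2)}*\mathsf n$ there. By Gronwall's inequality $\mathsf n=0$. Thus all $\hat X_k$ are nonnegative on $(0,1)$, and
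\[
(1-\xi)^2\hat X_1\ge L\hat g_1\hat X_0^{*(L-1)},\qquad\xi^2\hat X_0\ge L\hat g_1\hat X_1*\hat X_0^{*(L-2)}.
\]
These inequalities extend the positivity of $\hat X_0$ from $(0,\xi_0)$ to $(0,\min\{2\xi_0,1\})$, and hence to $(0,1)$. The first one then gives $\hat X_1\to\infty$ as $\xi\uparrow1$, although $\hat X_1$ is continuous. So $\Theta_\ga\ne0$ and $C_0>0$.\qed

\end{document}
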